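\documentclass[12pt,letterpaper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof that small classes have\\ linear neighbourhood complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a hereditary class has at most $n!c^n$ labelled graphs on $n$
vertices. Sylvester, Zamaraev, and Zhukovskii recently showed that the
neighbourhoods in any graph of the class then leave only $O(k)$ different
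traces on any set of $k$ vertices. We give a short, self-contained proof of
their theorem. It consists of one greedy construction in the Hamming graph of a
set system, followed by one count. It needs no packing lemma, no random choices,
and no division into cases.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

If a class contains few graphs, how varied can the neighbourhoods inside one of
its graphs be? Throughout, graph classes are closed under isomorphism, and a
class is \emph{hereditary} if it contains all induced subgraphs of its members.
We write $[n]:=\{1,\ldots,n\}$ and let $\cC_n$ consist of those members of a
class $\cC$ whose vertex set is $[n]$.

\paragraph{Small classes.}
We call $\cC$ \emph{small} if it is hereditary and, for some $c\geq 1$,
\begin{equation}\label{eq:small}
    |\cC_n|\leq n!\,c^n\qquad\text{for all }n\geq 1.
\end{equation}
Two well-known sources of examples are excluded minors~\cite{NSTW06} and bounded
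twin-width~\cite{BGKTW22}.

\paragraph{Neighbourhood complexity.}
Let $\nu_{\cC}(n)$ be the largest size of a family
$\{N_G(v)\cap A: v\in V(G)\}$, where $G\in\cC$ and $A$ is a set of $n$ vertices
of $G$. This function is the \emph{neighbourhood complexity} of $\cC$, and it is
\emph{linear} if $\nu_{\cC}(n)=O(n)$. Linear bounds were first derived from
structural assumptions, such as bounded expansion~\cite{RVS19} or bounded
twin-width~\cite{BKRTW22}.

\paragraph{Main result.}
Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ25} deduced
$\nu_{\cC}(n)=O(n\log n)$ from smallness alone, and conjectured that the
logarithm can be removed. Sylvester, Zamaraev, and Zhukovskii~\cite{SZZ26}
confirmed this. The purpose of this note is to give a simpler proof of their
result.

\begin{theorem}[\cite{SZZ26}]\label{thm:main}
If $\cC$ is a small class, then $\nu_{\cC}(n)=O(n)$.
\end{theorem}

In terms of the constant in~\eqref{eq:small}, our proof gives
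$\nu_{\cC}(n)=O(c^8\log^5(2c)\cdot n)$, with an absolute implied constant.

\subsection{Applications and discussion}

\paragraph{Consequences.}
As explained in~\cite{SZZ26}, Theorem~\ref{thm:main} combines with earlier
results to give, for every small class, adjacency labels with $O(\log^2 n)$
bits~\cite{BDSZ25} and a quadratic-time algorithm for All-Pairs Shortest
Paths~\cite{BDPST26}. Further applications can be found there.

\paragraph{The original proof.}
The argument of~\cite{SZZ26} finds a small \emph{core} with few automorphisms
and then counts its labelled extensions. Nearly all of the work lies in finding
the core. Haussler's packing lemma and a random choice of representatives are
used to split many neighbourhoods into a profile and a bounded defect. Two cases
follow, according to the number of defects. One rests on Hall's theorem and the
other on spanning trees of bounded degree, and each requires the automorphisms
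of the core to be compared with those of an auxiliary graph.

We keep the plan of counting the extensions of a core, and the initial passage
to a minimal counterexample. Our contribution is a direct construction of the
core (Theorem~\ref{thm:marks}), which replaces all the steps just listed.

\paragraph{Other related work.}
Counting subfamilies of the neighbourhoods on a fixed set goes back
to~\cite[Theorem~4]{BDSZ25}. Our greedy construction is modelled on a lemma of
Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii~\cite[Lemma~12]{BDSZZ24}: a
graph of large minimum degree has an induced subgraph of large minimum degree
with a spanning tree of bounded degree. Adding one separating element at a time
is familiar from proofs of Bondy's theorem~\cite{Bon72}. Our only outside tool
is the bound of Haussler, Littlestone, and Warmuth~\cite{HLW94} on the density
of Hamming graphs, and we include its short proof. Dreier, M\"ahlmann, McCarty,
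Pilipczuk, and Toru\'nczyk~\cite{DMMPT26} have already applied this bound, after
passing to a trace with many Hamming edges, to show that monadically dependent
classes have neighbourhood complexity $n^{1+o(1)}$.

\subsection{Proof strategy of the main result}

\paragraph{Basic approach.}
Regard the neighbourhoods on an $n$-vertex set as a family of subsets of $[n]$.
A small class gives rise to at most $n!\,2^{O(n)}$ such families with $O(n)$
members. A single family with $Cn$ members already has $C^{\Omega(n)}$
subfamilies of this size. To reach a contradiction for large $C$, we must also
gain the factor $n!$ by permuting $[n]$. We therefore need a cheap way to
destroy all symmetries.

\paragraph{The case of a graph.}
Suppose that the family consists of the empty set, the vertices, and the edges
of a graph of minimum degree at least $C$. Start from one vertex. As long as
some chosen vertex has fewer than $C$ chosen neighbours, choose another
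neighbour and call it a child of that vertex. The chosen vertices eventually
induce a dense subgraph. They also carry a rooted tree in which every vertex has
at most $C$ children, and numbering the children of each vertex makes this tree
rigid.

\paragraph{The general case.}
In an arbitrary family, the role of the neighbours of an element $a$ is played
by the pairs of members that differ only in $a$. By minimality, every element
has more than $C$ such pairs. Two pairs of $a$ may look the same on the elements
chosen so far. In that event we choose an element that separates them, call it
a child of $a$, and mark the two pairs. Many later elements may also separate
these pairs, but the child is the \emph{first} to do so. This triangular
structure forces every symmetry of the marks to respect the tree.

If $n$ elements are chosen, then the marks involve fewer than $4n$ sets and can
be specified in about $C^{2n}$ ways. Adding $3n$ further sets offers about
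$C^{3n}$ choices, which is more than enough to pay for the marks.

\section{Preliminaries}

A \emph{set system} on a finite set $A$ is a family $\cF$ of subsets of $A$. Its
\emph{trace} on $U\subseteq A$ is the set system
$\tr(\cF,U):=\{S\cap U:S\in\cF\}$ on $U$. We say that $\cF$ \emph{shatters} $U$
if $\tr(\cF,U)=2^U$, and that $\cF$ has \emph{VC-dimension at most $d$} if it
shatters no set of size $d+1$. Two set systems are \emph{isomorphic} if they
differ by a renaming of the ground set. We use the standard estimates
$(m/k)^k\leq\binom{m}{k}\leq(em/k)^k$ for $1\leq k\leq m$.

\subsection{Hamming edges}

For a set system $\cF$ on $A$ and an element $a\in A$, let
\[
    \cF_a:=\{S\subseteq A\setminus\{a\}:\ S\in\cF\text{ and }S\cup\{a\}\in\cF\}.
\]
A pair $(a,S)$ with $S\in\cF_a$ is an \emph{edge} of $\cF$, with
\emph{direction} $a$ and \emph{ends} $S$ and $S\cup\{a\}$. We write $E(\cF)$ for
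the set of edges; these form the \emph{Hamming graph} of $\cF$. Deleting $a$
from the ground set identifies the two ends of each edge of direction $a$, and
identifies nothing else. Hence
\begin{equation}\label{eq:delete}
    |\cF|=|\tr(\cF,A\setminus\{a\})|+|\cF_a|.
\end{equation}

\begin{lemma}[{\cite[Lemma~2.4]{HLW94}}]\label{lm:hlw}
If $\cF$ has VC-dimension at most $d\geq 0$, then $|E(\cF)|\leq d|\cF|$.
\end{lemma}

\begin{proof}
We use induction on the size of the ground set $A$. There are no edges if
$A=\emptyset$ or $d=0$. Otherwise, fix $a\in A$ and put
$\cF':=\tr(\cF,A\setminus\{a\})$. The VC-dimension of $\cF'$ is at most $d$.
That of $\cF_a$ is at most $d-1$, because $\cF$ shatters $U\cup\{a\}$ whenever
$\cF_a$ shatters $U$.

Each edge $(b,S)$ of $\cF$ with $b\neq a$ projects to the edge
$(b,S\setminus\{a\})$ of $\cF'$. An edge of $\cF'$ has at most two preimages,
and if it has two, then it is an edge of $\cF_a$. By induction
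and~\eqref{eq:delete},
\[
    |E(\cF)|\leq|\cF_a|+|E(\cF')|+|E(\cF_a)|
    \leq|\cF_a|+d|\cF'|+(d-1)|\cF_a|=d|\cF|.\qedhere
\]
\end{proof}

\subsection{Realisable set systems}

From now on, fix a hereditary class $\cC$ satisfying~\eqref{eq:small}. A set
system is \emph{realisable} if it is isomorphic to the system
$\{N_G(v)\cap A:v\in B\}$ on $A$, for some $G\in\cC$ and disjoint sets
$A,B\subseteq V(G)$. Subfamilies and traces of realisable systems are
realisable.

Let $d\geq 1$ be the largest integer with $2^d\leq(2cd)^2$. Note that
$d=O(\log(2c))$.

\begin{lemma}\label{lm:count}
For $n,m\geq 1$, at most $n!\,(2c)^{n+m}$ set systems on $[n]$ with exactly $m$
members are realisable. Moreover, every realisable system has VC-dimension at
most $d$.
\end{lemma}

\begin{proof}
Take such a system and an ordering $S_1,\ldots,S_m$ of its members. Since $\cC$
is hereditary, some graph in $\cC_{n+m}$ satisfies $N(n+i)\cap[n]=S_i$ for all
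$i\in[m]$. This graph determines both the system and the ordering. The number of
systems is therefore at most
\[
    \frac{(n+m)!\,c^{n+m}}{m!}=n!\binom{n+m}{n}c^{n+m}\leq n!\,(2c)^{n+m}.
\]
If a realisable system shatters a set of size $k\geq 1$, then all families of
$k$ subsets of $[k]$ are realisable. Thus
$(2^k/k)^k\leq\binom{2^k}{k}\leq k!\,(2c)^{2k}\leq k^k(2c)^{2k}$. This gives
$2^k\leq(2ck)^2$, so $k\leq d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\cG$ be a set system on $[n]$ and let $C$ be a positive integer. A
\emph{mark} is an element of $E(\cG)\times[C]$, that is, a triple $(a,S,t)$
consisting of an edge $(a,S)$ and a \emph{tag} $t\in[C]$. One edge may carry
several tags. A permutation $\sigma$ of $[n]$ acts on subsets and set systems in
the usual way, and on triples by $\sigma(a,S,t):=(\sigma(a),\sigma(S),t)$.

The following statement, in which the class $\cC$ plays no part, is the heart of
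the proof.

\begin{theorem}\label{thm:marks}
Let $C$ be a positive integer and let $\cF$ be a set system on $A$ with
$|\cF|>C|A|+1$. Then there are an integer $n\geq 1$, a set system $\cG$ on $[n]$
isomorphic to a trace of $\cF$, and a set of marks $X\subseteq E(\cG)\times[C]$
such that
\begin{itemize}
    \item[(1)] $|E(\cG)|\geq Cn$,
    \item[(2)] $|X|=2n-2$,
    \item[(3)] the only permutation $\sigma$ of $[n]$ with $\sigma(X)=X$ is the
    identity.
\end{itemize}
\end{theorem}

We first deduce Theorem~\ref{thm:main}, and prove Theorem~\ref{thm:marks} in
Section~\ref{sec:marks}.

\subsection{Theorem~\ref{thm:main} follows from Theorem~\ref{thm:marks}}

Put $C:=\lceil 10^7c^8d^5\rceil$. We show that every realisable system $\cF$ on
a set $A$ has at most $C|A|+1$ members. This suffices: in a graph from $\cC$,
the vertices outside a set $A$ then leave at most $C|A|+1$ traces on $A$, and
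those inside leave at most $|A|$. Hence $\nu_{\cC}(k)\leq(C+1)k+1$ for all $k$.

Suppose that $|\cF|>C|A|+1$, and take $n$, $\cG$, and $X$ from
Theorem~\ref{thm:marks}. The system $\cG$ is realisable, so property~(1) and
Lemmas~\ref{lm:hlw} and~\ref{lm:count} give
\[
    |\cG|\geq Cn/d\geq 8n.
\]
By property~(2), we can fix a \emph{core} $\cK\subseteq\cG$ of exactly $4n$ sets
that contains both ends of every edge occurring in $X$. An \emph{extension} is a
system $\cH$ with $\cK\subseteq\cH\subseteq\cG$ and $|\cH|=7n$. Since
$|\cG|-4n\geq|\cG|/2\geq Cn/(2d)$, the number of extensions is
\[
    \binom{|\cG|-4n}{3n}\geq\left(\frac{C}{6d}\right)^{3n}.
\]

For permutations $\sigma$ of $[n]$ and extensions $\cH$, consider the map
\[
    (\sigma,\cH)\longmapsto\bigl(\sigma(\cH),\sigma(X)\bigr).
\]
It is injective: by property~(3), $\sigma(X)$ determines $\sigma$, and then
$\sigma(\cH)$ determines $\cH$.

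We now bound the size of its image. The system $\sigma(\cH)$ is realisable and
has $7n$ members, so by Lemma~\ref{lm:count} there are at most $n!\,(2c)^{8n}$
possibilities for it. As $\cK\subseteq\cH$, the set $\sigma(X)$ is contained in
$E(\sigma(\cH))\times[C]$, which has at most $7dCn$ elements by
Lemma~\ref{lm:hlw}. Given $\sigma(\cH)$, the number of possibilities for
$\sigma(X)$ is thus at most
\[
    \binom{7dCn}{2n-2}\leq\binom{7dCn}{2n}\leq(10dC)^{2n}.
\]
Comparing the domain with the image, we obtain
\[
    n!\left(\frac{C}{6d}\right)^{3n}\leq n!\,(2c)^{8n}(10dC)^{2n}.
\]
Therefore $C\leq 6^3\cdot 2^8\cdot 10^2\cdot c^8d^5<10^7c^8d^5$, contrary to the
choice of $C$. \qed

\subsection{Proof of Theorem~\ref{thm:marks}}
\label{sec:marks}

Replace $\cF$ by its trace on an inclusion-minimal set $U\subseteq A$ with
$|\tr(\cF,U)|>C|U|+1$, and rename this set $A$. It is non-empty, as a system on
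the empty set has at most one member. By minimality and~\eqref{eq:delete}, every
$a\in A$ satisfies
\begin{equation}\label{eq:degree}
    |\cF_a|>(C|A|+1)-\bigl(C(|A|-1)+1\bigr)=C.
\end{equation}

\paragraph{The choice of $\cG$ and $X$.}
We pick distinct elements of $A$ one at a time, and identify the $k$-th element
picked with the integer $k$. Once $k$ elements have been picked, define
\[
    \deg_k(a):=|\{S\cap[k]:S\in\cF_a\}|\qquad\text{for }a\in[k].
\]
This number is positive, and it is non-decreasing in $k$.

The first element is arbitrary. Suppose that $k\geq 2$ and that $k-1$ elements
have been picked. If $\deg_{k-1}(a)\geq C$ for all $a\in[k-1]$, then stop.
Otherwise, choose a \emph{parent} $p_k\in[k-1]$ with
\[
    t_k:=\deg_{k-1}(p_k)<C.
\]
By~\eqref{eq:degree}, two distinct sets $S'_k,T'_k\in\cF_{p_k}$ have the same
intersection with $[k-1]$. Pick any element of their symmetric difference
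$S'_k\triangle T'_k$ as the $k$-th element. It has not been picked before, and
it separates $S'_k$ from $T'_k$, so $\deg_k(p_k)>t_k$.

Since $A$ is finite, the process stops, say with $n$ elements. Let
$\cG:=\tr(\cF,[n])$. For $2\leq k\leq n$, put $S_k:=S'_k\cap[n]$ and
$T_k:=T'_k\cap[n]$, and let
\[
    X_k:=\{(p_k,S_k,t_k),\,(p_k,T_k,t_k)\},\qquad X:=X_2\cup\cdots\cup X_n.
\]
The construction has the following two features.
\begin{itemize}
    \item[(P1)] The least element of $S_k\triangle T_k$ is $k$.
    \item[(P2)] The pairs $(p_k,t_k)$, $2\leq k\leq n$, are distinct.
\end{itemize}
The first is immediate. For the second, if $j<k$ and $p_j=p_k$, then
$t_k=\deg_{k-1}(p_j)\geq\deg_j(p_j)>t_j$.

\paragraph{Property (1).}
If $a\in[n]$ and $S\in\cF_a$, then $(a,S\cap[n])$ is an edge of $\cG$. Thus
$\cG$ has at least $\deg_n(a)\geq C$ edges of each direction $a\in[n]$. As
$1\leq t_k<C$, this also shows that $X\subseteq E(\cG)\times[C]$.

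\paragraph{Property (2).}
Each $X_k$ has two elements by (P1), and these sets are disjoint by (P2).

\paragraph{Property (3).}
Let $\sigma(X)=X$. By (P2), two marks of $X$ lie in the same set $X_k$ exactly
when they have the same direction and the same tag. Hence $\sigma$ permutes the
sets $X_2,\ldots,X_n$. Define a permutation $\tau$ of $[n]$ by $\tau(1):=1$ and
$\sigma(X_k)=X_{\tau(k)}$ for $k\geq 2$.

For $k\geq 2$, we have
\[
    \sigma(k)\in\sigma(S_k\triangle T_k)=S_{\tau(k)}\triangle T_{\tau(k)},
\]
so $\sigma(k)\geq\tau(k)$ by (P1). This inequality also holds for $k=1$. Since
$\sum_{k\in[n]}\sigma(k)=\sum_{k\in[n]}\tau(k)$, it follows that $\sigma=\tau$.
In particular, $\sigma(1)=1$.

Finally, let $k\geq 2$ and assume inductively that $\sigma$ fixes
$1,\ldots,k-1$. Then $\sigma$ fixes $p_k$, so
\[
    (p_{\tau(k)},t_{\tau(k)})=(\sigma(p_k),t_k)=(p_k,t_k).
\]
By (P2), we get $\sigma(k)=\tau(k)=k$. Hence $\sigma$ is the identity. \qed

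\bigskip
\paragraph{Disclosure of AI assistance.}
This note, including its proofs, was produced by the AI system Claude.

\end{document}
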